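\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Minimum forcing numbers of perfect matchings of grids and cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The forcing number of a perfect matching $M$ is the least number of edges of $M$ that lie together in no other perfect matching. In 2004 Afshani, Hatami and Mahmoodian conjectured the minimum forcing number of the grid $P_m\times P_n$, and asked for that of the cylinder $P_m\times C_n$. We prove their conjecture: for $2\le m\le n$ with $mn$ even, the minimum forcing number of $P_m\times P_n$ is $\lceil\frac{m(n-1)}{2(m+1)}\rceil$ if $m$ is even, and $\lceil\frac{(m-1)n}{2(m+1)}\rceil$ if $m$ is odd. We also determine the minimum forcing number of every cylinder with a perfect matching, bipartite or not. The lower bounds come from nested families of alternating cycles, obtained by comparing a domino tiling with a truncated translate of itself.
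\end{abstract}

\section{Introduction}

Let $M$ be a perfect matching of a finite simple graph $G$. A subset of $M$ is a {\em forcing set} if $M$ is the only perfect matching containing it. The least size of a forcing set is the {\em forcing number} $f(G,M)$, and its least value over all $M$ is the {\em minimum forcing number} $f(G)$. The set of all the values $f(G,M)$ is the {\em forcing spectrum} of $G$. These notions come from resonance theory in chemistry \cite{HKZ}.

A cycle is {\em $M$-alternating} if every second edge of it belongs to $M$. The symmetric difference $M\oplus M'$ of two perfect matchings is a disjoint union of such cycles.

\begin{lemma}\cite{AMM,Riddle}\label{hit}
The forcing sets of $M$ are exactly the subsets of $M$ that meet every $M$-alternating cycle.
\end{lemma}

Write $P_m$ and $C_n$ for the path on $m$ vertices and the cycle on $n$ vertices, and $\times$ for the Cartesian product. We call $P_m\times P_n$ a {\em grid} and $P_m\times C_n$ a {\em cylinder}. Square grids were settled by Pachter and Kim in 1998.

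\begin{thm}\cite{PK}\label{square}
$f(P_{2k}\times P_{2k})=k$.
\end{thm}

For the other grids, Afshani, Hatami and Mahmoodian constructed matchings with small forcing sets.

\begin{thm}\cite{AHM}\label{upper}
Let $k,l\ge1$. Then\\
(i) $f(P_{2k}\times P_{(2k+1)l+r})\le kl+\lceil\frac{r-1}{2}\rceil$ for $0\le r\le 2k$, and\\
(ii) $f(P_{2k+1}\times P_{(2k+2)l+2r})\le kl+r$ for $0\le r\le k$.
\end{thm}

They conjectured that both bounds are always attained, and they posed the determination of $f(P_m\times C_n)$ as their Problem 2. Both cases are listed as open in \cite{EG}, and the exact results known to us concern special sizes. Zhao and Zhang \cite{ZZ} treated the grids with two or three rows. The rank method of Diwan \cite{Diwan} gives $f(P_2\times C_{2j})=2$ \cite{SZ}. Recent work of Tian and Zhang \cite{TZ} by this method gives $f(P_3\times C_4)=2$ and $2\le f(P_m\times C_4)\le 2\lceil m/2\rceil$ for $m\ge2$. The closest approach to ours is that of Aliyev and Gladkov \cite{AG}, who bounded forcing numbers from below by the gap between the highest and the lowest height functions. On $P_m\times P_n$ their bound is at most $\min\{m,n\}/2$, whereas the conjectured value grows with the longer side.

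We share the viewpoint of cycle packings with the method by which Lei, Yeh and Zhang \cite{LYZ} showed that the maximum anti-forcing number of a hexagonal system is its Fries number. They orient the graph according to $M$ and contract $M$, so that alternating cycles become directed cycles. Then, as in \cite{PK}, the theorem of Lucchesi and Younger \cite{LY} shows that for a plane bipartite graph the best lower bound is a packing of cycles. They make the packing non-crossing, order it by containment, and find an alternating face inside each minimal member. We build such a nested packing for an arbitrary matching of a grid. To do so we use height functions. These live on the planar dual of their digraph, where a nested packing is a family of level curves of a function.

In this paper we prove the conjecture of Afshani, Hatami and Mahmoodian (Theorem \ref{grid}) and solve their problem on cylinders (Theorems \ref{even} and \ref{odd}). For even $n$ we obtain $f(P_m\times C_n)=m-\lfloor 2m/(n+2)\rfloor$. For odd $n$ the minimax theorem does not apply, and on long cylinders we need to show that a forcing set is larger than our packing. This holds for $n\ge5$ but not always for $n=3$. As a consequence we obtain the forcing spectra of all grids and of all cylinders of odd circumference.

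\section{Nested alternating cycles of tilings}

A {\em board} is a rectangle $[0,p]\times[0,q]$ with integer sides, or the cylinder formed from it by identifying one pair of opposite sides. Its unit squares, called {\em cells}, are the vertices of a grid or cylinder $G$, which we draw through their centres. The perfect matchings of $G$ are the domino tilings of the board, and we write $f(M)$ for $f(G,M)$. If $R_1,R_2,\ldots$ are subboards without common cells, each a union of dominoes of $M$, then Lemma \ref{hit} gives
\begin{equation}\label{add}
f(M)\ge\sum_i f(M|_{R_i}).
\end{equation}

The corners and sides of cells are called {\em points} and {\em segments}. The points with first coordinate $x$ form the {\em line} $\ell_x$, and the cells between two consecutive lines form a {\em column}. A {\em fault line} of $M$ is a line that is not part of the boundary and is crossed by no domino. A {\em square} of $G$ is a 4-cycle around an interior point.

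Suppose for now that the board is {\em bipartite}, that is, not a cylinder of odd circumference. A point $(x,y)$ is {\em even} or {\em odd} according to the parity of $x+y$. Direct each horizontal segment from its even end to its odd end, and each vertical segment from its odd end to its even end. The boundary of every cell is then a directed 4-cycle. A {\em height function} is an integer function $\psi$ on the points such that $\psi(x,y)\equiv x\pmod 2$ and, for each arc $u\to v$,
$$\psi(v)-\psi(u)\in\begin{cases}\{1,-1\}&\text{if the arc is horizontal},\\ \{0,-2\}&\text{if the arc is vertical}.\end{cases}$$
The arc is {\em covered} if the smaller value is taken. Summing around a cell shows that exactly one of its sides is covered. So if no boundary arc is covered, then the covered arcs are the middle segments of the dominoes of a tiling. Conversely, the increments prescribed by a tiling sum to zero around each cell and each boundary circle. Hence every tiling has a height function, which we normalize by $\psi(0,0)=0$. It is constant on a line exactly when no domino crosses that line.

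This is a rescaling of Thurston's height function \cite{Thurston} (see also \cite{STCR}). His function is $h=2\psi$ at even points and $h=2\psi-1$ at odd points. It rises by 1 along uncovered arcs and falls by 3 along covered arcs. The uncovered arcs form the planar dual of the contracted digraph of \cite{LYZ}.

For the height function $\psi$ of a tiling, put
$$A(x)=\max_y\psi(x,y),\qquad B(x)=\min_y\psi(x,y),\qquad \psi^{\pm}(x,y)=\psi(x\pm1,y).$$
If the board has vertical sides, then $\psi$ is constant on each of them, and there we define the missing value of $\psi^{\pm}$ to be $\psi+1$. We regard $A$ and $B$ as functions on points that are constant on lines. The following functions are again height functions, possibly with covered boundary arcs.
\begin{itemize}
\item $c-A$ and $c-B$ for even $c$. Indeed, $A$ and $B$ have the parity of $x$ and change by exactly 1 from each line to the next.
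\item $c-\psi^{+}$ and $c-\psi^{-}$ for odd $c$, since a unit translation reverses all arcs.
\item The pointwise maximum and minimum of two height functions.
\end{itemize}

Let $M$ and $M'$ be tilings with height functions $\psi$ and $\psi'$, not necessarily normalized, and let $g=(\psi-\psi')/2$. Along a segment, $g$ changes by $\pm1$ if a cycle of $M\oplus M'$ crosses the segment, and is otherwise unchanged. The {\em level} of such a cycle is the mean of the values of $g$ on its two sides. For $s\in\mathbb Z+\frac12$, let $c^+(s)$ and $c^-(s)$ be the numbers of components of $\{g>s\}$ and $\{g<s\}$ in the graph of points and segments.

\begin{lemma}\label{count}
$M\oplus M'$ has exactly $c^+(s)+c^-(s)-1$ cycles of level $s$.
\end{lemma}

\begin{proof}
Cap the boundary components of the board to get a sphere. The cycles of $M\oplus M'$ cut it into regions. The points of each region form a connected set on which $g$ is constant. The regions are the vertices of a tree whose edges are the cycles, and deleting the edges of level $s$ leaves $c^+(s)+c^-(s)$ components.
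\end{proof}

Our main tool produces a second tiling that turns the steps of $A$ and $B$ into cycles. For integers $a>b$ define
\begin{align*}
\lambda&=\max\{2a-A,\ 2a-1-\psi^+,\ 2a-1-\psi^-\},\\
\mu&=\min\{2b-B,\ 2b+1-\psi^+,\ 2b+1-\psi^-\}.
\end{align*}
Then $\mu\le 2b+1-\psi^+\le 2a-1-\psi^+\le\lambda$. Let
\begin{equation}\label{ref}
\psi'=\max\{\mu,\min\{\psi,\lambda\}\},
\end{equation}
which is the median of $\mu$, $\psi$ and $\lambda$. Call a column {\em high} if $A\ge a$ on both of its lines, and {\em low} if $B\le b$ on both of its lines. Let $N$ be the number of high columns plus the number of low columns.

\begin{lemma}\label{sweep}
Let $M$ be a tiling of a bipartite board, and suppose that $b\le\psi\le a$ on the boundary. Then $\psi'$ is the height function of a tiling $M'$, and $M\oplus M'$ has at least $N/2$ cycles. In particular $f(M)\ge N/2$.
\end{lemma}

\begin{proof}
By the list above, $\psi'$ is a height function. On a vertical side we have $A=B=\psi$, so $\mu\le\psi\le\lambda$. Any other boundary point $u$ has a horizontal neighbour $v$ on the boundary. Since $\psi(u)$ and $\psi(v)$ are distinct integers in $[b,a]$, we have $2b+1\le\psi(u)+\psi(v)\le 2a-1$, and again $\mu(u)\le\psi(u)\le\lambda(u)$. Thus $\psi'=\psi$ on the boundary, and $\psi'$ defines a tiling $M'$.

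From (\ref{ref}) we get
\begin{equation}\label{gbound}
g\le\max\{0,(\psi-\lambda)/2\}\le\max\{0,A-a\}.
\end{equation}
Suppose that $A(x)>a$, and let $u\in\ell_x$ satisfy $\psi(u)=A(x)$. Then $\psi^\pm(u)\ge A(x)-1$, so $\lambda(u)=2a-A(x)<\psi(u)$ and $g(u)=A(x)-a$. Therefore, for a half-integer $s>0$, the line $\ell_x$ meets $\{g>s\}$ if and only if $A(x)>a+s$.

Let $I(s)$ be the number of maximal intervals of lines with $A>a+s$. Different intervals carry different components of $\{g>s\}$, so $c^+(s)\ge I(s)$. Also $c^-(s)\ge1$, because $g=0$ on the boundary. By Lemma \ref{count} there are at least $I(s)$ cycles of level $s$. Each column in which $A$ passes the value $a+s$ lies at an end of one of these intervals, so there are at most $2I(s)$ such columns. Summing over $s>0$, the number of cycles of positive level is at least half the number of high columns. The same argument with $B$ and $\mu$ applies to negative levels and low columns.
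\end{proof}

A tiling $M$ of a cylinder of odd circumference $n$ lifts to a tiling $\widehat M$ of the double cover, which has circumference $2n$ and is bipartite. Let $\tau$ be the translation by $n$ around the cover, and let $\psi$ be the height function of $\widehat M$. The map $\tau$ reverses all arcs and preserves $\widehat M$. Hence $\psi\circ\tau=\kappa-\psi$ for a constant $\kappa$.

\begin{lemma}\label{cover}
Apply Lemma \ref{sweep} to $\widehat M$, and suppose that $a+b=\kappa$. Then $g\circ\tau=-g$, and for every forcing set $S$ of $M$, each cycle of $\widehat M\oplus M'$ contains a lift of an edge of $S$. In particular $f(M)\ge N/4$.
\end{lemma}

\begin{proof}
We have $A\circ\tau=\kappa-B$. Off the vertical sides this gives $\lambda\circ\tau=\kappa-\mu$, and on them $\psi'=\psi$. So $\psi'\circ\tau=\kappa-\psi'$ everywhere. Thus $g\circ\tau=-g$, and $M'$ is the lift of a tiling $M''$ of the original cylinder. Each cycle of $\widehat M\oplus M'$ covers a cycle of $M\oplus M''$, which meets $S$. Hence $2|S|\ge N/2$.
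\end{proof}

For upper bounds we use the known fact that an alternating cycle encloses an alternating face (see \cite{ZZh,LYZ}), in the following form. Here $V(S)$ is the set of cells covered by $S$.

\begin{lemma}\label{face}
Let $M$ be a tiling of a cylinder, and let $S\subseteq M$. Suppose that $S$ meets every $M$-alternating square, and that each component of the subgraph induced by $V(S)$ contains a cell on the boundary. Then $S$ meets every contractible $M$-alternating cycle.
\end{lemma}

\begin{proof}
Suppose that a contractible $M$-alternating cycle $C$ avoids $S$. Then $C$ avoids $V(S)$. No boundary cell lies strictly inside $C$, so the closed disc bounded by $C$ contains no vertex of $V(S)$.

Lift this disc to the infinite strip that covers the cylinder, and let $X$ be the set of points inside it. Switching along the lifted cycle changes the height function by the same amount, $-2$ or $2$, at all points of $X$, and leaves it unchanged elsewhere. In the first case all arcs leaving $X$ are covered. Then both arcs leaving a point of $X$ with largest $h$ are covered. In the second case, similarly, both arcs entering a point of $X$ with smallest $h$ are covered. Either way the square around this point is $M$-alternating and lies in the disc. It avoids $S$, a contradiction.
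\end{proof}

If the circumference is odd, then every non-contractible cycle has odd length and is not alternating. In that case the set $S$ in Lemma \ref{face} is a forcing set.

\section{Minimum forcing number of grids}

We represent $P_m\times P_n$ by the board $[0,n]\times[0,m]$, of {\em height} $m$ and {\em width} $n$. Let $\varepsilon(x)$ be 0 for even $x$ and 1 for odd $x$. For every tiling, $\psi(x,0)=\varepsilon(x)$ and $\psi(x,m)=(-1)^m\varepsilon(x)$, and $\psi$ is constant on the two vertical sides. A column is {\em plain} if it is filled by vertical dominoes.

\begin{lemma}\label{noplain}
If $m$ is even and a tiling $M$ of $P_m\times P_n$ has no plain column, then $f(M)\ge n/2$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{sweep} with $a=1$ and $b=0$. Consider a column between the lines $\ell_x$ and $\ell_{x'}$, where $x$ is even. The bottom side shows that $A(x')\ge1$ and $B(x)\le0$. So if the column is neither high nor low, then $\psi\le0$ on $\ell_x$ and $\psi\ge1$ on $\ell_{x'}$. Horizontal neighbours differ by 1, so $\psi=0$ on $\ell_x$ and $\psi=1$ on $\ell_{x'}$. Then no domino crosses either line, and the column is plain. Hence $N\ge n$.
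\end{proof}

\begin{lemma}\label{short}
If $m$ and $n$ are both even, then $f(P_m\times P_n)\ge\min\{m,n\}/2$.
\end{lemma}

\begin{proof}
A tiling cannot have both a plain column and a row filled by horizontal dominoes. So Lemma \ref{noplain} applies to the board or to its transpose.
\end{proof}

Let $m=2k$ and $\rho=k/(2k+1)$. The plain columns of a tiling $M$ divide the rest of the board into {\em blocks}. We count an empty block between two adjacent plain columns, and also between a side and an adjacent plain column. A block $R$ of width $w$ is {\em narrow} if $w$ is even and $w<2k$. If a narrow block $R$ lies between two plain columns, let $\overline R$ be its union with them. Lemmas \ref{noplain} and \ref{short} give
\begin{equation}\label{blocks}
\begin{aligned}
f(M|_R)&\ge w/2\ge\rho w&&\text{for every block},\\
f(M|_R)&\ge\lceil w/2\rceil\ge\rho(w+1)&&\text{if $R$ is not narrow},\\
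f(M|_{\overline R})&\ge w/2+1\ge\rho(w+2)&&\text{if $R$ is narrow and $\overline R$ is defined}.
\end{aligned}
\end{equation}
In the second line we used that $w/2\ge\rho(w+1)$ when $w\ge2k$.

\begin{lemma}\label{evenheight}
For all $k,n\ge1$ we have $f(P_{2k}\times P_n)\ge\frac{k(n-1)}{2k+1}$.
\end{lemma}

\begin{proof}
Let the blocks have widths $w_i$, so that $\sum_i(w_i+1)=n+1$. Let $t$ be the number of narrow blocks other than the first and the last block. Taking every second one of these from left to right, we select at least $t/2$ of them, no two of which border the same plain column. Replace each selected block $R$ by $\overline R$. There are at most $t+2$ narrow blocks in all, so (\ref{add}) and (\ref{blocks}) give
$$f(M)\ge\rho\Big(\sum_i(w_i+1)-(t+2)+2\cdot\frac t2\Big)=\rho(n-1).\qedhere$$
\end{proof}

\begin{lemma}\label{oddheight}
For $k\ge1$ and even $n$ we have $f(P_{2k+1}\times P_n)\ge\frac{kn}{2k+2}$.
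\end{lemma}

\begin{proof}
The fault lines of a tiling $M$ cut the board into rectangles of even width. By (\ref{add}) we may assume that $M$ has no fault line.

{\bf Case 1.} $n\ge 2k+2$. Apply Lemma \ref{sweep} with $a=1$ and $b=-1$. For odd $x$, the bottom and top sides give $A(x)\ge1$ and $B(x)\le-1$. For even $x$ with $0<x<n$, the function $\psi$ is not identically zero on $\ell_x$, so $A(x)\ge1$ or $B(x)\le-1$. Thus every column except the first and the last is high or low, and
$$f(M)\ge\frac n2-1\ge\frac n2-\frac n{2k+2}=\frac{kn}{2k+2}.$$

{\bf Case 2.} $n=2j\le 2k$. Lemma \ref{evenheight}, applied to the transposed board, gives $f(M)\ge\frac{2jk}{2j+1}\ge\frac{2j^2}{2j+1}>j-1$. Hence $f(M)\ge j=n/2$.
\end{proof}

We can now prove the conjecture.

\begin{thm}\label{grid}
Equality holds in both parts of Theorem \ref{upper}. For $2\le m\le n$ with $mn$ even,
$$f(P_m\times P_n)=\begin{cases}\left\lceil\dfrac{m(n-1)}{2(m+1)}\right\rceil&\text{if $m$ is even},\\[3mm] \left\lceil\dfrac{(m-1)n}{2(m+1)}\right\rceil&\text{if $m$ is odd}.\end{cases}$$
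\end{thm}

\begin{proof}
Lemmas \ref{evenheight} and \ref{oddheight} give the lower bounds. If $m=2k$ and $n=(2k+1)l+r$ with $0\le r\le 2k$, then
$$\frac{k(n-1)}{2k+1}=kl+\frac{r-1}{2}-\frac{r-1}{2(2k+1)},$$
and its ceiling is $kl+\lceil\frac{r-1}2\rceil$. If $m=2k+1$ and $n=(2k+2)l+2r$ with $0\le r\le k$, then $\frac{kn}{2k+2}=kl+r-\frac r{k+1}$, and its ceiling is $kl+r$. So the bounds agree with those of Theorem \ref{upper} when $n>m$, and with Theorem \ref{square} when $n=m$.
\end{proof}

The forcing spectrum of $P_m\times P_n$ has no gaps, and its largest element is $\lfloor m/2\rfloor\lfloor n/2\rfloor$ \cite{AHM}. Hence we obtain the whole spectrum.

\begin{cor}
For $2\le m\le n$ with $mn$ even, the forcing spectrum of $P_m\times P_n$ consists of all integers from the value in Theorem \ref{grid} to $\lfloor m/2\rfloor\lfloor n/2\rfloor$.
\end{cor}

\section{Minimum forcing number of cylinders}

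Unless stated otherwise, $P_m\times C_n$ is represented by the board with $0\le x\le m$ and with $y$ taken modulo $n$. Its lines are circles, and its columns are the copies of $C_n$. In the constructions, pairs $(x,y)$ with $1\le x\le m$ denote cells.

\subsection{Even circumference}

\begin{lemma}\label{nofault}
If $j\ge2$ and a tiling $M$ of $P_w\times C_{2j}$ has no fault line, then $f(M)\ge w-1$.
\end{lemma}

\begin{proof}
We may assume that $w\ge2$. On $\ell_1,\ldots,\ell_{w-1}$ we have $A-B\ge2$, that is, $2-A\le-B$. On these lines put
$$\psi'=\max\{2-A,\ \min\{1-\psi^+,-B\}\}.$$
If $\psi$ has the value $c$ on $\ell_0$, then $A(1)=c+1$ and $B(1)=c-1$, so $\psi'=1-c$ on $\ell_1$. The same holds at the other end. Setting $\psi'=-\psi$ on $\ell_0$ and $\ell_w$ therefore gives the height function of a tiling $M'$.

On each interior line $2-A\le\psi'\le-B$. The first inequality is an equality where $\psi=A$, and the second where $\psi=B$. So the maximum of $g$ on that line is $A-1$ and the minimum is $B$. Let $I^+(s)$ and $I^-(s)$ count the maximal intervals of $\{1,\ldots,w-1\}$ on which $A-1>s$ and $B<s$, respectively. Then $c^\pm(s)\ge I^\pm(s)$.

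Between $\ell_1$ and $\ell_{w-1}$, let $\alpha$ be the number of upward steps of $A$ and $\beta$ the number of downward steps of $B$. Since $A-B=2$ at both ends, $B$ also has $\alpha$ upward steps, so $\alpha+\beta=w-2$. Take a large integer $L$, and sum over the $2L$ half-integers $s$ in $(-L,L)$. Counting intervals by their left ends, we get
$$\sum_sI^+(s)=(L+A(1)-1)+\alpha,\qquad \sum_sI^-(s)=(L-B(1))+\beta.$$
By Lemma \ref{count}, $M\oplus M'$ has at least $A(1)-1-B(1)+\alpha+\beta=w-1$ cycles.
\end{proof}

For short cylinders we gain one more, by the excess argument of Riddle \cite{Riddle}.

\begin{lemma}\label{excess}
If $j\ge2$ and $w\le j$, then $f(P_w\times C_{2j})\ge w$.
\end{lemma}

\begin{proof}
Colour the cells black and white, and let $S$ be a forcing set of a tiling $M$. No $M$-alternating cycle avoids $S$. Hence the black cells outside $V(S)$ can be ordered so that each neighbour of such a cell lies in $V(S)$, or is matched to that cell, or is matched to an earlier one. Put the black cells of $V(S)$ last. For an initial segment $T$ of this order, let $\partial T$ be its set of neighbours. Then $|\partial T|-|T|\le|S|$.

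Let $t_i$ be the number of cells of $T$ in column $i$, and let $t_i+e_i$ be the number of cells of $\partial T$ in that column. Then $\sum_ie_i\le|S|$. Moreover $e_i\ge0$, $e_i\ge t_{i\pm1}-t_i$, and $e_i\ge1$ whenever $0<t_i<j$.

Take the shortest $T$ with $t_r=j$ for some $r$. If some $t_i$ is zero, then summing over the columns from $r$ to $i$ gives $|S|\ge j\ge w$. Otherwise delete the last cell of $T$. Then $0<t_i<j$ for all $i$, and again $|S|\ge w$.
\end{proof}

\begin{thm}\label{even}
For $m\ge1$ and $j\ge2$,
$$f(P_m\times C_{2j})=m-\left\lfloor\frac m{j+1}\right\rfloor.$$
\end{thm}

\begin{proof}
Let $q=\lfloor m/(j+1)\rfloor$. Cut a tiling along its fault lines. At most $q$ of the pieces have width greater than $j$. So (\ref{add}) and Lemmas \ref{nofault} and \ref{excess} give the lower bound.

For the upper bound, start with the tiling $M_0$ formed by the dominoes $(x,y)(x,y+1)$ with $x+y$ odd. For $1\le i\le j$ let
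$$D_i=(i,i)(i+1,i),\qquad D_i'=(i,1-i)(i+1,1-i).$$
These dominoes cover the same cells as the $2j$ dominoes $(i,i-1)(i,i)$, $1\le i\le j+1$, and $(i,1-i)(i,2-i)$, $2\le i\le j$, of $M_0$. Replace the latter by the former. Make the same replacement translated by $t(j+1,j-1)$ for each $0\le t<q$, and call the result $M$. (If $q=0$, then $M=M_0$.)

Let $S$ consist of these $q$ translates of $D_1,\ldots,D_j$, together with one domino in each of the last $m-q(j+1)$ columns. Choose each additional domino adjacent to the part of $V(S)$ in the preceding column, if there is such a column. Then $|S|=m-q$.

The set $V(S)$ is connected and meets both end columns, so it meets every non-contractible cycle. No two dominoes of $M_0$ form a square. So an $M$-alternating square consists of a translate of some pair $D_i,D_i'$, and it meets $S$. By Lemma \ref{face}, $S$ is a forcing set.
\end{proof}

\subsection{Odd circumference}

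When $n$ is odd, $P_m\times C_n$ has a perfect matching only for even $m$. The next lemma is the step at which we go beyond a packing.

\begin{lemma}\label{oddlong}
Let $n\ge3$ be odd, and let $M$ be a tiling of $P_w\times C_n$ without fault lines. Then $f(M)\ge w/2-1$, and equality implies that $n=3$ and $w\ge6$.
\end{lemma}

\begin{proof}
We work on the double cover. Since $\psi=0$ on $\ell_0$, we have $\kappa=0$. Hence $\psi\circ\tau=-\psi$ and $h\circ\tau=-1-h$. It follows that $\psi=0$ on $\ell_w$, and that $A=-B\ge1$ on every interior line. With $a=1$ and $b=-1$ we get $N=2(w-2)$, and Lemma \ref{cover} gives the inequality.

Suppose that $S$ is a forcing set of size $w/2-1$. Call the $w-2$ arcs covered by lifts of dominoes of $S$ {\em marked}. There are at least $w-2$ cycles in $\widehat M\oplus M'$, and each crosses a marked arc. So there are exactly $w-2$ cycles, each crosses exactly one marked arc, and every marked arc is crossed.

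Thus all the estimates in the proof of Lemma \ref{sweep} are equalities. In particular, each maximal interval of lines with $A\ge2$ carries exactly one component of $\{g>\frac12\}$, and this component is bounded by exactly one cycle.

\medskip\noindent{\bf Claim 1.} Of the two marked arcs coming from a domino of $S$, one has $h\ge3$ at its tail and the other has $h\le-1$ at its tail. Each maximal interval of lines with $A\ge2$ contains at most one tail of a marked arc with $h\in\{3,4\}$.

\medskip
A marked arc $u\to v$ is covered in $\widehat M$ but not in $M'$, so $g(u)=g(v)+1$. The other lift is $\tau v\to\tau u$. Since $g\circ\tau=-g$, we may choose the lift with $g(u)\ge1$.

The point $u$ has a horizontal neighbour at which $\psi$ equals $\psi(u)-1$. If the arc is horizontal, this neighbour is $v$. If it is vertical, then the horizontal arcs at $u$ are uncovered and enter $u$, so either neighbour will do. Hence $\lambda(u)\ge2-\psi(u)$, and (\ref{gbound}) gives $\psi(u)\ge g(u)+1\ge2$. So $h(u)\ge3$, $h(v)\ge0$ and $h(\tau v)\le-1$.

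If $h(u)\in\{3,4\}$, then $\psi(u)=2$ and $g(u)=1$. The arc is then crossed by the unique cycle of level $\frac12$ that belongs to the interval containing $u$. This proves Claim 1.

\medskip
Let $\Gamma$ be the digraph formed by the uncovered arcs and the marked arcs. The map $\tau$ reverses $\Gamma$.

\medskip\noindent{\bf Claim 2.} Let $Y$ be a nonempty set of interior points that is disjoint from $\tau Y$ and is joined to $\tau Y$ by no segment. Then some arc of $\Gamma$ leaves $Y$, and some arc of $\Gamma$ enters $Y$.

\medskip
Suppose that no arc of $\Gamma$ leaves $Y$. Then all arcs leaving $Y$ are covered and unmarked. All arcs entering $Y$ are uncovered, because the other three sides of a cell lead in $\Gamma$ from the head of a covered arc to its tail. So we may lower $\psi$ by 2 on $Y$, and symmetrically raise it by 2 on $\tau Y$. No segment is affected by both changes. The result is the height function of a $\tau$-invariant tiling in which all marked arcs are still covered. It gives a second tiling containing $S$, a contradiction. The second assertion follows by applying the first to $\tau Y$. This proves Claim 2.

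\medskip
The line $\ell_1$ has a point with $h\ge1$. Let $Y$ be a strong component of $\Gamma$ that is reachable from this point and is left by no arc of $\Gamma$. By Claim 1, a directed path from this point stays in $\{h\ge0\}$. It can reach a point with $h=0$ only along a marked vertical arc, and such a point is interior. On the boundary $h\le0$. So $Y$ consists of interior points, and $Y\cap\tau Y=\emptyset$.

By Claim 2 there are $u,v\in Y$ such that a segment joins $u$ to $\tau v$. Here $u\ne v$, since $n\ge3$. So every point of $Y$ is entered by an arc of $\Gamma$ from another point of $Y$.

\medskip\noindent{\bf Claim 3.} The points $u$ and $v$ lie on one line $\ell_x$, and they are the only points of $Y$ on it with $h=1$. Within $Y$, one of them is entered only from $\ell_{x-1}$ and the other only from $\ell_{x+1}$. Moreover $A(x)=1$ and $w\ge6$.

\medskip
A point of $Y$ with $h=0$ is the head of a marked vertical arc whose tail has $h=3$. By Claim 1, each line has at most one such point.

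A point of $Y$ with $h=1$ is odd, so it is entered horizontally. It is entered either from the tail of a marked arc with $h=4$, or from a point of $Y$ with $h=0$. In both cases the line from which it is entered contains the tail of a marked arc with $h\in\{3,4\}$. This tail is unique by Claim 1. So on a given line, at most one point of $Y$ with $h=1$ is entered from the left, and at most one from the right.

Now $h(u)-h(\tau v)=h(u)+h(v)+1$ equals 1 or 3. If $h(u)=h(v)=0$, then the segment is an uncovered arc into the even point $u$. It is vertical, so $u$ and $v$ lie on one line, which is impossible. If $h(u)=0$ and $h(v)=2$, then the segment is a covered horizontal arc leaving $u$. But a covered vertical arc enters $u$, so some cell has two covered sides, which is impossible. The case $h(u)=2$, $h(v)=0$ is symmetric.

Hence $h(u)=h(v)=1$, and the segment is a vertical arc leaving the odd point $u$. So $u$ and $v$ lie on one line $\ell_x$ and are entered from opposite sides. Both $\ell_{x-1}$ and $\ell_{x+1}$ contain tails of marked arcs with $h\in\{3,4\}$. By Claim 1 we get $|S|\ge2$, so $w\ge6$. Also these two lines lie in different maximal intervals with $A\ge2$, so $A(x)=1$. This proves Claim 3.

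\medskip
It remains to exclude $n\ge5$. Name the points of $\ell_x$ in cyclic order as $z_i$, with $i$ modulo $2n$, so that $z_0=u$ and $z_{-1}=\tau v$. Then $z_{n-1}=v$ and $z_n=\tau u$.

Since $A(x)=1$, each point of $Y\cap\ell_x$ other than $u$ and $v$ has $h=2$. Such a point is even, so it is entered vertically, from $u$ or from $v$. Hence
$$Y\cap\ell_x\subseteq\{z_0,z_1,z_{n-2},z_{n-1}\}.$$
As $n\ge5$, neither $z_2$ nor $z_{n-3}$ lies in $Y$. So within $Y$ the point $z_1$ is entered only from $u$, and $z_{n-2}$ only from $v$.

The arcs leaving $u$ and $v$ are vertical. Thus a shortest directed path in $Y$ from $u$ to $v$ goes to $z_1$, and then stays off $\ell_x$ until it reaches $v$. Likewise a shortest path from $v$ to $u$ goes to $z_{n-2}$, and then stays off $\ell_x$ until it reaches $u$. By Claim 3 these paths run on opposite sides of $\ell_x$. Together they form a simple closed curve $K$ that crosses $\ell_x$ exactly twice, along $z_0z_1$ and along $z_{n-2}z_{n-1}$.

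Since $K\cap\tau K=\emptyset$, the curve $K$ projects to a simple closed curve on the original cylinder. A non-contractible simple closed curve winds once around the cylinder and has no closed lift to the double cover. So the projection bounds a disc. Consequently $K$ bounds a closed disc $\Delta$, free of boundary points, with $\Delta\cap\tau\Delta=\emptyset$.

One of the two parts of the circle $\ell_x$ between the crossings lies in $\Delta$. It is not the part containing $\tau u$, so $z_2\in\Delta$. Let $W$ be the set of points of $\Delta$ outside $Y$. Then $z_2\in W$. All points of $K$ belong to $Y$, so every segment with an end in $W$ lies in $\Delta$. Thus no segment joins $W$ to $\tau W$. An arc entering $W$ has its tail in $Y$, so it is not in $\Gamma$. This contradicts Claim 2.
\end{proof}

\begin{thm}\label{odd}
Let $m\ge2$ be even and let $n\ge3$ be odd. Then
$$f(P_m\times C_n)=\begin{cases}\left\lceil\dfrac{mn}{2(m+1)}\right\rceil&\text{if $m<n$},\\[3mm] m/2&\text{if $m>n\ge5$},\\[1mm] \lceil m/3\rceil&\text{if $m>n=3$}.\end{cases}$$
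\end{thm}

\begin{proof}
{\bf Case 1.} $m<n$. Let $m=2k$ and $\rho=k/(2k+1)$. In this case we turn the board, so that $x$ is taken modulo $n$ and $0\le y\le m$. The columns are now the copies of $P_m$. We first show that $f(M)\ge\rho n$ for every tiling $M$.

Suppose that $M$ has no plain column. On the double cover $\psi(x,0)=\varepsilon(x)$, so $\kappa=1$. On the top side $\psi(x,m)=\psi(0,m)+\varepsilon(x)$, and $\psi(0,m)+\psi(n,m)=1$ gives $\psi(0,m)=0$. So we may take $a=1$ and $b=0$. The proof of Lemma \ref{noplain} shows that $N\ge2n$, and Lemma \ref{cover} gives $f(M)\ge n/2$.

Suppose that $M$ has $p\ge1$ plain columns. They leave $p$ rectangular blocks, whose widths satisfy $\sum_i(w_i+1)=n$. If some block is not narrow, then we can select at least half of the narrow blocks so that no two border the same plain column. As in Lemma \ref{evenheight}, (\ref{add}) and (\ref{blocks}) give $f(M)\ge\rho n$. If all blocks are narrow, then $p\ge2$, because $n-1\ge2k$. We can select $\lfloor p/2\rfloor$ blocks, and we get
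$$f(M)\ge\sum_i\frac{w_i}2+\Big\lfloor\frac p2\Big\rfloor\ge\frac{n-1}2\ge\rho n.$$

For the upper bound we adapt the concentric pattern of \cite{AHM}. Let $p$ be the largest odd integer not exceeding $n/(m+1)$. Then $(n-p)/2=\lceil\rho n\rceil$. Since $n-p$ is even and at least $mp$, we can place $p$ plain columns so that all blocks have even width at least $m$.

In a block of width $w$, for $1\le i\le k$, tile the cells $i,\ldots,w+1-i$ of rows $i$ and $2k+1-i$ horizontally. Tile the remaining cells vertically. Vertical dominoes in adjacent columns are staggered, also next to a plain column. Horizontal dominoes in adjacent rows are staggered, except in rows $k$ and $k+1$.

From each block put into $S$ the first horizontal domino of each row $i<k$, and all horizontal dominoes of row $k$. These $w/2$ dominoes cover a connected set of cells that meets row 1, and they meet all alternating squares of the block. By Lemma \ref{face}, $S$ is a forcing set of size $(n-p)/2$.

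\medskip
{\bf Case 2.} $m>n\ge5$. The fault lines of a tiling cut the cylinder into pieces of even width. So (\ref{add}) and Lemma \ref{oddlong} give $f(M)\ge m/2$.

For the upper bound write $n=2j+1$, and number the rows by $-j\le y\le j$. In row $y$, tile the cells with $|y|<x\le m-|y|$ horizontally. A column $x$ with $t=\min\{x,m+1-x\}\le j$ is left with a path of $n-2t+1$ cells, which we tile vertically. The only alternating squares lie in the adjacent rows $j$ and $-j$.

Let $S$ consist of the first horizontal domino of each of the rows $0,\ldots,j-1$, and all horizontal dominoes of row $j$. Then $|S|=j+(m-2j)/2=m/2$. The set $V(S)$ is connected and meets column 1, so $S$ is a forcing set by Lemma \ref{face}.

\medskip
{\bf Case 3.} $m>n=3$. By Lemma \ref{oddlong}, a piece of width $w$ without fault lines has forcing number at least $w/2$ if $w\le4$, and at least $w/2-1$ if $w\ge6$. Both numbers are at least $w/3$, so $f(M)\ge\lceil m/3\rceil$.

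For the upper bound write $m=6q+2r$ with $0\le r\le2$. Let $S$ consist of the translates of $(2,1)(3,1)$ and $(4,2)(5,2)$ by $t(6,1)$ for $0\le t<q$, and the dominoes $(x,q)(x,q+1)$ for odd $x>6q$. Then $|S|=2q+r=\lceil m/3\rceil$. We show that $G-V(S)$ has exactly one perfect matching.

For each $t$, the translate of $(3,0)(4,0)$ is a cut edge of $G-V(S)$ with an odd number of vertices on its left. So it belongs to every perfect matching. Pendant vertices then force the translates of $(2,2)(3,2)$, $(1,0)(2,0)$, $(4,1)(5,1)$ and $(5,0)(6,0)$. They also force $(x,q+2)(x+1,q+2)$ for each odd $x>6q$, from left to right.

Of the first $6q$ columns, there remain only the cells in rows $t+1$ and $t+2$ of columns $6t+1$ and $6t+6$. Of the other columns, there remain only the cells in rows $q$ and $q+1$ of the even columns. The remaining cells induce disjoint paths on two or four vertices, which have a unique perfect matching.
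\end{proof}

For even $m$ and odd $n$, the largest forcing number of $P_m\times C_n$ is $m(n+1)/4$ \cite{JZ}, and the forcing spectrum has no gaps \cite{LWLZ}. Together with Theorem \ref{odd} this determines the spectrum.

\begin{cor}
For even $m\ge2$ and odd $n\ge3$, the forcing spectrum of $P_m\times C_n$ consists of all integers from the value in Theorem \ref{odd} to $m(n+1)/4$.
\end{cor}

\end{document}
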